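\documentclass[12pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comment on the Reconstruction of Average Photon Trajectories:\\ Agreement with Bohm at the Quantum-Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coffey and Wyatt (arXiv:1109.4436) found that kernel smoothing brings the average photon trajectories of Kocsis {\it et al.} closer to the Bohm trajectories, raising their mean correlation from 0.53 to 0.62. We determine how close the agreement can be made. At finite coupling, the rule used in both papers has an error that no amount of data removes. We give a different reconstruction from the same polarization measurement, at fixed coupling. After $N$ photons, its error at any prescribed plane is of order $N^{-1/2}$ in the two-slit geometry, $(\log N/N)^{1/2}$ with two transverse coordinates, and $N^{-(s+1)/(2s+d)}$ with $d\ge3$ coordinates and a sufficiently large smoothness $s$. We prove that no quantum measurement, even a collective one, improves these rates.
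\end{abstract}
\maketitle

Kocsis {\it et al.} \cite{Kocsis} built average photon trajectories by integrating weak values of momentum, which in the ideal limit equal the Bohm velocity \cite{Wiseman}. Coffey and Wyatt \cite{CW} noticed that the published curves did not gather in the bright fringes. They corrected the computation, replaced splines by Gaussian kernel estimates, and obtained better bunching and a mean correlation of $0.62$ with the Bohm trajectories. Later experiments used a similar analysis \cite{Xiao}. The measurement has also been treated as interferometry and polarimetry \cite{Schleich,Bliokh}, and Traversa {\it et al.} \cite{Traversa} computed the bias and variance of a related measurement of the velocity at one point. To our knowledge, it has not been shown how accurately a trajectory can be recovered from $N$ detections. We first show that the usual rule does not converge to Bohm's trajectories at fixed coupling. Next, we give a reconstruction that does, and prove that its rate is the best that quantum mechanics allows. We end with its limitations and interpretation. The proofs are in the appendix.

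We work in the paraxial approximation, with $t=z/|\mathbf k|$ and transverse position $x\in\mathbb R^d$. The two-slit experiment has $d=1$. A full transverse plane has $d=2$, and several photons give larger $d$, in which case $N$ counts copies of the whole state. Write $\psi=\sqrt\rho\,e^{iS}$. The Bohm trajectory from $x_0$ solves $\dot X_t=v(X_t,t)$ with $v=\nabla S$. A crystal with coupling coefficient $\zeta$, oriented along the axis $e_j$, displaces the two linear polarizations by $\pm a e_j$, where $a=\zeta/(2|\mathbf k|)$. The probability densities for detection with right and left circular polarization are then
\begin{equation}
I^{\rm R,L}_j(x,t)=\tfrac14\left|\psi(x+ae_j,t)\pm i\psi(x-ae_j,t)\right|^2 .
\end{equation}
With $f_\pm=f(x\pm ae_j)$ and $\Delta_jf=f_+-f_-$, their sum and difference are
\begin{equation}\label{SJ}
\Sigma_j=\tfrac12(\rho_++\rho_-),\qquad
J_j={\rm Im}(\psi_+\bar\psi_-)=\sqrt{\rho_+\rho_-}\,\sin\Delta_jS .
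\end{equation}

Both earlier analyses integrate the velocity $v_a=(2a)^{-1}\arcsin(J/\Sigma)$. Suppose that the intensities are known exactly at every plane, which is the most any density estimator can deliver. For the Gaussian beam $\psi\propto\exp[-x^2/2(1+it)]$ one has $v=xt/(1+t^2)$, and Eq.~(\ref{SJ}) gives
\begin{equation}
v_a=\frac1{2a}\arcsin\frac{\sin(2av)}{\cosh[2ax/(1+t^2)]}<v\qquad(x,t>0).
\end{equation}
Every reconstructed curve with $x_0>0$ therefore falls strictly inside its Bohm partner. By continuous dependence on the field, a gap persists for two well separated Gaussian slits. Better smoothing cannot close it.

To state our results, fix $T,L,\kappa>0$ and an even integer $s>6+d/2$. The value $s=8$ is allowed for $d\le3$. Let $\mathcal C$ be the class of normalized wave functions on $\mathbb R^d\times[0,T]$ with three properties.
\begin{enumerate}
\item[(i)] The derivatives $\partial_t^m\partial_x^\nu\psi$ with $2m+|\nu|\le s$ are continuous and bounded by $L$, and the Sobolev norm $\|\psi(\cdot,t)\|_{H^d}$ is at most $L$.
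\item[(ii)] Probability is conserved: $\partial_t\rho+\nabla\cdot{\rm Im}(\bar\psi\nabla\psi)=0$.
\item[(iii)] The trajectory from $x_0$ exists up to $T$, and $|\psi(X_t,t)|\ge\kappa$ along it.
\end{enumerate}
Condition (ii) holds for any real potential, and the potential need not be known. Nodes and vortices are allowed away from the trajectory. Each trajectory behind two equal Gaussian slits satisfies these conditions for suitable $L$ and $\kappa$.

Divide the photons into four equal groups. For each photon of the first two groups, choose the plane $t\in[0,T]$ and the axis $j$ uniformly at random. Detect the third group at $t=0$ and the fourth at $t=T$, with $j=1$. Only position and circular polarization are recorded, and $a$ never changes. Put
\begin{equation}
r_N=\begin{cases}N^{-1/2},&d=1,\\ (\log N/N)^{1/2},&d=2,\\ N^{-(s+1)/(2s+d)},&d\ge3.\end{cases}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it There is $c_d>0$, depending only on $d$, with the following property. For every fixed coupling $0<a\le c_d\kappa/L$, the reconstruction $\hat X_T$ defined in Eq.~(\ref{est}) satisfies
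\begin{equation}
\sup_{\psi\in\mathcal C}\mathbb E\,|\hat X_T-X_T|^2\le C\,r_N^2\qquad(N\ge N_0),
\end{equation}
where $C$ and $N_0$ depend only on $d,s,L,\kappa,T$ and $a$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $\psi^0$ be any freely propagating wave with Schwartz initial data that satisfies (i) and (iii) with a smaller $L$ and a larger $\kappa$. There is $c>0$ such that, for all large $N$, some free wave $\psi^1\in\mathcal C$ has the following property. Every estimate of $X_T$, based on any measurement of $N$ copies, errs by at least $c\,r_N$ with probability at least $1/4$, for $\psi^0$ or for $\psi^1$. For estimating the velocity at a given point of the trajectory of $\psi^0$, the same statement holds with $N^{-(s-1)/(2s+d)}$ in place of $r_N$.}

\medskip
Thus $r_N$ is the exact order of the best possible error. Neither knowledge that the propagation is free nor collective measurement improves on a fixed crystal and a camera by more than a constant factor. Theorem 2 also shows that a trajectory can be measured more accurately than the velocity that generates it. No bound obtained by integrating the size of the velocity error can reach $r_N$.

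The gain comes from the continuity equation. The first group of photons gives a rough wave function and a rough trajectory. To first order, the error of that trajectory is an integral of the velocity error along it. The continuity equation turns the noisiest part of the integrand into a total time derivative. After integration, the densities and the polarization signal enter only through weights that behave at worst like $|y|^{1-d}$ at distance $y$ from the path. Such a weight is square integrable for $d=1$ and fails to be so only logarithmically for $d=2$. The other three groups estimate these weighted integrals, and the result is added to the rough trajectory.

Both criteria of agreement used in Ref.~\cite{CW} now follow. For any fixed finite set of planes, divide the photons among them and apply Theorem 1 to each. For $d=1$, let $\mathbf X$ and $\hat{\mathbf X}$ list the true and reconstructed positions, and let $\mathbf X_c\ne0$ be $\mathbf X$ minus its mean. Pearson's coefficient $r$ is the inner product of the two centered and normalized lists, so
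\begin{equation}
\mathbb E\,(1-r)\le 2\,\mathbb E|\hat{\mathbf X}-\mathbf X|^2/|\mathbf X_c|^2=O(1/N).
\end{equation}
As for bunching, the same detections serve all starting points, and $C$ does not depend on $x_0$. Take any finite ensemble of starting points satisfying (iii), and pair each reconstructed end point with its Bohm partner. The mean squared Wasserstein distance between the two ensembles is then at most $Cr_N^2$, however many trajectories are drawn.

Several earlier ideas are close to ours. For $d=1$, Bohm trajectories are quantile curves of $\rho$ \cite{Brandt,CWS}, so the order $N^{-1/2}$ can also be reached there from sample quantiles of plain intensity images. That route is closed for $d\ge2$. The beams with initial profiles $(x_1\pm ix_2)e^{-|x|^2/2}$ have equal intensities at every plane, yet their trajectories wind in opposite senses. Reading the continuity equation as an elliptic equation for the phase is due to Teague \cite{Teague}. Correcting a rough fit by an estimated linear term is the classical one-step method \cite{BKRW}. Integral curves of unconstrained noisy vector fields were studied in Ref.~\cite{KSC}, and minimax estimation of wave functions in Ref.~\cite{BGN}. The exponents in $r_N$ are those known for smooth optimal transport maps \cite{HR}, although the Bohm flow is not such a map in general. Yi {\it et al.} \cite{Yi} recently found the minimax rate for a gradient velocity field from density snapshots, with the density bounded below on a cube. Their target is the velocity, and intensities determine it in their model.

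Our results are theoretical, and we have not reanalyzed the 2011 data. We assume a pure state, an ideal detector without pixels or background, and known bounds $L$ and $\kappa$. The constants are not optimized, and the rough fit is defined by an exhaustive search. The reconstruction uses conservation of probability, so it is not an independent test of that law. It uses no other equation of motion, which fits the hydrodynamic reading favored by Coffey and Wyatt. Nothing here shows that an individual photon follows these curves. They are streamlines of the state, and $r_N$ is the precision with which $N$ photons can locate them.

\section*{Appendix}

Constants in $C$ and $O(\cdot)$ depend only on $d,s,L,\kappa,T,a$, and in the last subsection on $\psi^0$. We take $N$ large, write $\nabla^2$ for the Laplacian, and set
\begin{equation}
\ell=(\log N/N)^{1/(2s+d+2)},\qquad h=N^{-1/(2s+d)} .
\end{equation}
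The condition $s>6+d/2$ gives $\ell^{2s-5}=o(N^{-1/2})$. Also $h^{s+1}\le r_N$.

Let $P_p$, $p\ge0$, be the Littlewood--Paley projections to frequencies of order $2^p$. Let $B^\tau$ be the Besov space with norm $\sup_p2^{p\tau}\|P_pf\|_1$. We use the following standard facts, with the corresponding norm bounds \cite{Triebel}.
\begin{itemize}
\item Finite measures lie in $B^0$, $B^1\subset L^1$, and a derivative maps $B^\tau$ to $B^{\tau-1}$.
\item If $f\in L^1$ and $\nabla^2f\in B^\tau$, then $f\in B^{\tau+2}$.
\item Multiplication by a function with bounded $C^2$ norm preserves $B^1$.
\item $\|P_pf\|_2\le C2^{pd/2}\|P_pf\|_1$ and $\|P_pf\|_\infty\le C2^{-ps}\|f\|_{C^s}$.
\end{itemize}
We also use the interpolation inequality on a fixed interval, ball or cube,
\begin{equation}\label{interp}
\|\nabla f\|_\infty\le C\left(\epsilon^{-1}\|f\|_\infty+\epsilon^{k-1}\|f\|_{C^k}\right),\qquad0<\epsilon\le1 .
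\end{equation}

\subsection*{Unbiased averages from the counts}

For a bounded function $F$ supported in a set of bounded diameter, define
\begin{equation}
(\mathcal AF)(x)=2\sum_{n\ge0}(-1)^nF\big(x-(2n+1)ae_1\big).
\end{equation}
Sobolev's inequality on disjoint cubes of side $2a$ gives $\sum_{n\in\mathbb Z}\rho(x+2ane_1)\le C\|\psi\|_{H^d}^2\le C$. By Eq.~(\ref{SJ}), the series $2\sum_{n\ge0}(-1)^n\Sigma_1(x+(2n+1)ae_1)$ telescopes to $\rho(x)$. At each $x$, only a bounded number of terms of $\mathcal AF$ are nonzero. Hence
\begin{equation}\label{alt}
\int(\mathcal AF)\,\Sigma_1=\int F\rho,\qquad\int(\mathcal AF)^2\,\Sigma_1\le C\|F\|_2^2 .
\end{equation}
So the sample mean of $\mathcal AF$ in the third or fourth group is unbiased for $\int F\rho$ at $t=0$ or $t=T$.

In the first two groups, let $\sigma=\pm1$ record right or left polarization. The outcome $(t,j,x,\sigma)$ has density $I_j^{\rm R,L}(x,t)/(Td)$. For weights $F(x,t)$ and $H_j(x,t)$, the variable
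\begin{equation}\label{unb}
Td\left[\mathbf 1_{j=1}\,\mathcal AF(x,t)+\sigma H_j(x,t)\right]
\end{equation}
has mean $\iint(F\rho+\sum_jH_jJ_j)\,dx\,dt$. Its second moment is at most $C\iint(F^2+\sum_jH_j^2)\,dx\,dt$, by Eq.~(\ref{alt}) and $\Sigma_j\le L^2$.

\subsection*{A phase gradient from finite differences}

The crystal reveals only $\Delta_jS$, so it is blind to any phase of period $2a$. The following identity supplies the missing part from the continuity equation. Let $Q=(-2a,2a)^d$. Let $G$ be the Green function of $\nabla^2$ on the torus of side $2a$. By scaling, $\sum_k\|\partial_kG\|_{L^1}=b_d\,a$ for a constant $b_d$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\beta$ be a $C^3$ vector field on $\bar Q$ with $b_d\,a\sup|\beta|\le1/2$. Let $\xi\in\mathbb R^d$, and put $\mathcal L=\nabla^2+\beta\cdot\nabla$. There are $g,\phi_1,\dots,\phi_d\in B^1$ such that, for every $q\in C^2(Q)$,
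\begin{equation}\label{key}
\xi\cdot\nabla q(0)=\int g\,\mathcal Lq+\sum_j\int\phi_j\,\Delta_jq .
\end{equation}
The supports of $g$, $\phi_j$ and $\phi_j(\cdot\pm ae_j)$ are compact subsets of $Q$. If $U$ is a $C^3$ vector field with $U(0)=0$, then $\nabla\cdot(Ug)\in B^1$. If $\beta$ and $\xi$ are $C^1$ in a parameter $t$, then $g$ is $C^1$ in $t$ with values in $L^1$, and $\partial_tg\in B^1$. All these norms are bounded in terms of $a$, $d$ and the stated norms of $\beta,\xi,U$.}

\medskip\noindent{\it Proof.} Write ${\rm per}f=\sum_{n\in\mathbb Z^d}f(\cdot+2an)$. Fix $\theta\in C_c^\infty(Q)$ with $\theta\ge0$ and ${\rm per}\,\theta=1$. Then $\theta=1$ near $0$. Put $\bar\beta={\rm per}(\theta\beta)$ and $\delta_\#={\rm per}\,\delta$. On the torus, the equation
\begin{equation}
w=\sum_k\partial_kG*(\bar\beta_kw-\xi_k\delta_\#)
\end{equation}
is a contraction in $L^1$. Its solution obeys $\nabla^2w=\nabla\cdot(\bar\beta w-\xi\delta_\#)$. Regard $w$ as a periodic function on $\mathbb R^d$. For $b\in C^2_c$,
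\begin{equation}\label{bw}
\nabla^2(bw)=\nabla\cdot\left[(b\bar\beta+2\nabla b)w-b\,\xi\,\delta_\#\right]-(\bar\beta\cdot\nabla b+\nabla^2b)w+(\xi\cdot\nabla b)\,\delta_\# .
\end{equation}
The right side lies in $B^{-1}$, so $bw\in B^1$. Now let $b\in C_c^3$ vanish on the lattice $2a\mathbb Z^d$. Then $b\,\delta_\#=0$, and $(b\bar\beta+2\nabla b)w\in B^1$ by what was just shown. The right side therefore lies in $B^0$, and $bw\in B^2$.

Set $g=\theta w$. Taking $b=\theta$ and $b=\theta U_k$ gives $g\in B^1$ and $\nabla\cdot(Ug)\in B^1$. The Neumann series for $w$ is $C^1$ in $t$ with values in $L^1$. Moreover $\nabla^2\partial_tw=\nabla\cdot\partial_t(\bar\beta w-\xi\delta_\#)$ is the divergence of a locally finite measure. The computation in Eq.~(\ref{bw}) then gives $\partial_tg\in B^1$.

Equation (\ref{bw}) with $b=\theta$ shows that $\nabla^2g-\nabla\cdot(\beta g)=-\xi\cdot\nabla\delta+f$, where
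\begin{equation}
f=\nabla\cdot\left[\big(\theta(\bar\beta-\beta)+2\nabla\theta\big)w\right]-(\bar\beta\cdot\nabla\theta+\nabla^2\theta)\,w .
\end{equation}
Thus $\int g\,\mathcal Lq=\xi\cdot\nabla q(0)+\int fq$. The coefficient of $w$ inside the divergence vanishes on the lattice, so $f\in B^1$. Since ${\rm per}\,\theta=1$ and ${\rm per}(\theta\beta)=\bar\beta$, we have ${\rm per}f=0$. Hence $f$ annihilates the periodic function ${\rm per}(\theta q)$, and
\begin{equation}
-\int fq=\sum_n\int f(y)\,\theta(y+2an)\left[q(y+2an)-q(y)\right]dy .
\end{equation}
Only $n\in\{-1,0,1\}^d$ contribute. Pass from $y$ to $y+2an$ one coordinate at a time. The path stays in $Q$, and it writes the bracket as a signed sum of translates of the $\Delta_jq$. Changing variables gives Eq.~(\ref{key}), with each $\phi_j$ a finite signed sum of translates of the functions $f\,\theta(\cdot+2an)\in B^1$. $\square$

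\subsection*{The rough fit}

All trajectories of the class stay in the ball $\mathcal B$ of radius $\sqrt d\,LT/\kappa$ about $x_0$. Put $\lambda=\kappa/(2\sqrt d\,L)$, and let $\Omega$ be a cube centered at $x_0$ that contains the $\lambda$-neighborhood of $\mathcal B$. Divide $\Omega\times[0,T]$ into equal cells, with sides of order $\ell$ and duration of order $\ell^2$.

Use the first group and Eq.~(\ref{unb}) to estimate the average of $\rho$, and of each $J_j$, over each cell. The summands and their second moments are $O(\ell^{-d-2})$. By Bernstein's inequality and a union bound, all errors are at most
\begin{equation}
C\left[\log N/(N\ell^{d+2})\right]^{1/2}=C\ell^s
\end{equation}
on an event $\mathcal E$ of probability at least $1-N^{-2}$.

The vectors of cell averages of members of $\mathcal C$ form a bounded set in a finite dimensional space. Fix a finite subset of $\mathcal C$ whose vectors form an $\ell^s$-net of this set in the maximum norm. Let $\tilde\psi$ be a member whose vector is nearest to the estimated one, and let $Y_t$ be its trajectory from $x_0$. A tilde marks quantities computed from $\tilde\psi$.

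For the rest of this subsection we work on $\mathcal E$. All cell averages of $\rho-\tilde\rho$ are $O(\ell^s)$. Take a block of $s$ consecutive cells in each of the $d+1$ directions. Taylor's theorem, applied first in $t$ and then in $x$, approximates $\rho-\tilde\rho$ on the block to $O(\ell^s)$ by a polynomial of degree less than $s$ in each variable. Such a polynomial is determined by its cell averages, as one sees in each variable by interpolating the antiderivative. After rescaling the block to unit size, equivalence of norms shows that the polynomial is $O(\ell^s)$. The same applies to $J_j$. With Eq.~(\ref{interp}), we obtain on $\Omega\times[0,T]$
\begin{equation}\label{pilot}
\rho-\tilde\rho,\ J_j-\tilde J_j=O(\ell^s),\qquad\nabla(\rho-\tilde\rho)=O(\ell^{s-1}),\qquad\partial_t(\rho-\tilde\rho)=O(\ell^{s-2}).
\end{equation}

Call $|x-Y_t|\le\lambda$ the tube, and $|x-Y_t|\le\lambda/2$ the inner tube. In the tube $|\tilde\psi|\ge\kappa/2$, and hence $|\psi|\ge\kappa/4$. Therefore $v$, $\tilde v$ and $\beta=\nabla\log\tilde\rho$ are bounded there by $4\sqrt d\,L/\kappa$. Choose $c_d$ in Theorem 1 so small that
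\begin{equation}
2a\sqrt d\le\lambda/2,\qquad 8a\sqrt d\,L/\kappa\le1,\qquad 4b_d\,a\sqrt d\,L/\kappa\le1/2 .
\end{equation}
Lemma 1 then applies about every point of the inner tube. Also $|\Delta_jS|,|\Delta_j\tilde S|\le1$ whenever the segment from $x-ae_j$ to $x+ae_j$ lies in the tube.

Put $u=\rho/\tilde\rho-1$ and $q=S-\tilde S$, so that $\nabla q=v-\tilde v$. At each $t$ the cross section of the tube is a ball, so $q$ is defined up to an irrelevant constant. By Eq.~(\ref{SJ}), $\Delta_jS=\arcsin(J_j/\sqrt{\rho_+\rho_-})$ exactly. Expanding about $\tilde\psi$ gives
\begin{equation}\label{lin1}
\Delta_jq=\alpha_j\,(J_j-\tilde J_j)-\gamma_j\,(u_++u_-)+O(\ell^{2s}),
\end{equation}
where $\alpha_j=(\sqrt{\tilde\rho_+\tilde\rho_-}\cos\Delta_j\tilde S)^{-1}$ and $\gamma_j=\frac12\tan\Delta_j\tilde S$. Both wave functions satisfy (ii), and comparing the two equations gives
\begin{equation}
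(1+u)\,\mathcal Lq=-(\partial_t+\tilde v\cdot\nabla)u-\nabla u\cdot\nabla q .
\end{equation}
By Eq.~(\ref{pilot}), $\Delta_jq=O(\ell^s)$ and $\mathcal Lq=O(\ell^{s-2})$. Lemma 1 now bounds $\nabla q$ in the inner tube. Equation (\ref{interp}), with $\epsilon=\ell$ and $k=s-1$, bounds its derivative. Thus, in the inner tube,
\begin{equation}\label{vel}
v-\tilde v=O(\ell^{s-2}),\qquad\nabla(v-\tilde v)=O(\ell^{s-3}),
\end{equation}
and consequently
\begin{equation}\label{lin2}
\mathcal Lq=-(\partial_t+\tilde v\cdot\nabla)u+O(\ell^{2s-3}).
\end{equation}

\subsection*{The correction and the proof of Theorem 1}

Let $A(t)$ be the Jacobian matrix of $\tilde v$ at $(Y_t,t)$, and let $M$ solve $\dot M=-MA$ with $M(T)$ the identity.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that $|v-\tilde v|\le\epsilon_0$ and $|\nabla(v-\tilde v)|\le\epsilon_1$ in the inner tube, with $\epsilon_0\le\epsilon_1$ small. Then $|X_t-Y_t|\le C\epsilon_0$ on $[0,T]$, and}
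\begin{equation}\label{ode}
X_T-Y_T=\int_0^TM(t)\,(v-\tilde v)(Y_t,t)\,dt+O(\epsilon_0\epsilon_1).
\end{equation}

\noindent{\it Proof.} Put $Z=X-Y$. While $X$ is in the inner tube, $|\dot Z|\le C|Z|+\epsilon_0$. Gronwall's inequality gives $|Z|\le C\epsilon_0$, so $X$ never leaves it. Then $\dot Z=AZ+(v-\tilde v)(Y_t,t)+O(|Z|^2+\epsilon_1|Z|)$. Multiply by $M$ and integrate. $\square$

\medskip
We treat one component of $X_T$ at a time, and let $\xi(t)$ be the corresponding row of $M(t)$. Use the moving coordinate $y=x-Y_t$. In it, $\partial_t+\tilde v\cdot\nabla$ becomes $\partial_t+U\cdot\nabla$, where $U(y,t)=\tilde v(Y_t+y,t)-\dot Y_t$ vanishes at $y=0$. Apply Lemma 1 at each $t$, with $\beta=\nabla\log\tilde\rho(Y_t+y,t)$. Define
\begin{equation}
\begin{gathered}
F^0=\frac g{\tilde\rho}\bigg|_{t=0},\qquad F^T=-\frac g{\tilde\rho}\bigg|_{t=T},\qquad H_j=\alpha_j\phi_j,\\
F=\frac1{\tilde\rho}\Big[\partial_tg+\nabla\cdot(Ug)-\sum_j\big((\gamma_j\phi_j)_++(\gamma_j\phi_j)_-\big)\Big],
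\end{gathered}
\end{equation}
and translate these functions back to the variable $x$. They depend only on $\tilde\psi$ and are defined whether or not $\mathcal E$ occurs. They are supported in $Y_t+Q$ and are bounded in $B^1$, uniformly in $t$ and $\tilde\psi$. Let
\begin{equation}
\Lambda[\rho,J]=\int F^0\rho(\cdot,0)+\int F^T\rho(\cdot,T)+\int_0^T\!\!\int\Big(F\rho+\sum_jH_jJ_j\Big).
\end{equation}

On $\mathcal E$, Eq.~(\ref{vel}) and Lemma 2 give this component of $X_T-Y_T$ as $\int_0^T\xi\cdot\nabla q(Y_t,t)\,dt+O(\ell^{2s-5})$. Insert Eq.~(\ref{key}), and then Eqs.~(\ref{lin1}) and (\ref{lin2}). The remainders are integrated against $g$ and $\phi_j$, which are bounded in $L^1$. Integration by parts gives
\begin{equation}
-\int_0^T\!\!\int g\,(\partial_t+U\cdot\nabla)u=-\Big[\int gu\Big]_{t=0}^{t=T}+\int_0^T\!\!\int u\,\big(\partial_tg+\nabla\cdot(Ug)\big).
\end{equation}
Since $u=(\rho-\tilde\rho)/\tilde\rho$, we arrive at
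\begin{equation}\label{expand}
X_T=Y_T+\Lambda[\rho,J]-\Lambda[\tilde\rho,\tilde J]+O(\ell^{2s-5}).
\end{equation}

It remains to estimate $\Lambda[\rho,J]$. Fix $K\in C_c^\infty(\mathbb R^d)$ with integral one and vanishing moments of orders $1$ to $s+1$, and put $K_h=h^{-d}K(\cdot/h)$. Convolve every weight in $\Lambda$ with $K_h$ in $x$. Let $\hat\Lambda$ be the unbiased estimate of the resulting functional, formed from the last three groups by Eqs.~(\ref{alt}) and (\ref{unb}). The reconstruction is
\begin{equation}\label{est}
\hat X_T=\text{the point of $\mathcal B$ nearest to }\ Y_T+\hat\Lambda-\Lambda[\tilde\rho,\tilde J].
\end{equation}

Condition on the first group, and let $f$ be any one of the weights. The moment conditions give $\|P_p(f-K_h*f)\|_1\le C2^{-p}\min\{1,(2^ph)^{s+2}\}$. The functions $\rho$ and $J_j$ are bounded in $C^s$. Pairing frequency blocks therefore bounds the bias of $\hat\Lambda$ by
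\begin{equation}
C\sum_p2^{-p(s+1)}\min\{1,(2^ph)^{s+2}\}\le Ch^{s+1}\le Cr_N .
\end{equation}
For the variance, the rapid decay of the Fourier transform of $K$ gives
\begin{equation}
\|K_h*f\|_2^2\le C\sum_p2^{p(d-2)}(1+2^ph)^{-2d}.
\end{equation}
This sum is of order $1$, $\log(1/h)$ and $h^{2-d}$ for $d=1$, $d=2$ and $d\ge3$. In each case it is $O(Nr_N^2)$, so $\hat\Lambda$ has variance $O(r_N^2)$.

Projection onto $\mathcal B$ cannot increase the error, because $X_T\in\mathcal B$. On $\mathcal E$, Eq.~(\ref{expand}) therefore bounds the conditional mean squared error by $C(r_N^2+\ell^{4s-10})\le Cr_N^2$. Off $\mathcal E$ the error is at most the diameter of $\mathcal B$, which contributes $O(N^{-2})$. This proves Theorem 1. $\square$

\subsection*{Proof of Theorem 2}

Now let $Y$ and $M$ be computed from $\psi^0$, and let $\xi(t)$ be the first row of $M(t)$. For the plane wave $\chi_k=\exp(ik\cdot x-i|k|^2t/2)$, define
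\begin{equation}
\mu(k)=\int_0^T\xi(t)\cdot\nabla(\chi_k/\psi^0)(Y_t,t)\,dt,\qquad W=\int_{|k|\le1/h}|\mu(k)|^2\,dk .
\end{equation}
We first show that $W\ge cNr_N^2$. The phase $\vartheta(t)=k\cdot Y_t-|k|^2t/2$ has derivative $-|k|^2/2+O(|k|)$, and its higher derivatives are $O(|k|)$. Two integrations by parts give, for large $|k|$,
\begin{equation}
\mu(k)=\frac2{|k|^2}\left[\frac{\xi(0)\cdot k}{\psi^0(x_0,0)}\,e^{i\vartheta(0)}-\frac{k_1}{\psi^0(Y_T,T)}\,e^{i\vartheta(T)}\right]+O(|k|^{-2}).
\end{equation}
Integrate $|\mu|^2$ over the shell $R\le|k|\le2R$. By homogeneity, the squares of the two main terms contribute $c'R^{d-2}$ with $c'>0$. In their cross term the phase has radial derivative of order $R$, so one radial integration by parts bounds it by $O(R^{d-4})$. The remainder contributes $O(R^{d-3})$. Summing over large dyadic shells bounds $W$ below by a multiple of $1$, $\log(1/h)$ or $h^{2-d}$, as claimed.

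For a small constant $\varepsilon>0$, put
\begin{equation}
\eta=\frac{i\varepsilon}{\sqrt{NW}}\int_{|k|\le1/h}\overline{\mu(k)}\,\chi_k\,dk,\qquad\psi^1=\frac{\psi^0+\eta}{\|\psi^0+\eta\|_2}.
\end{equation}
This is a free wave. Since $N^{-1/2}=h^{s+d/2}$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}
\|\eta\|_2\le C\varepsilon N^{-1/2},\qquad\|\eta\|_{H^d}\le Ch^{s-d/2},\qquad|\partial_t^m\partial_x^\nu\eta|\le C\varepsilon h^{s-2m-|\nu|}.
\end{equation}
Thus $\psi^1$ satisfies (i) for small $\varepsilon$ and large $N$. In the tube,
\begin{equation}\label{dv}
v^1-v^0={\rm Im}\,\nabla\log(1+\eta/\psi^0)={\rm Im}\,\nabla(\eta/\psi^0)+O(h^{2s-1}).
\end{equation}
Lemma 2 applies with $\epsilon_0=Ch^{s-1}$ and $\epsilon_1=Ch^{s-2}$. It shows that $\psi^1$ satisfies (iii), and that the first components of the two end points differ by
\begin{equation}
\varepsilon\sqrt{W/N}+O(h^{2s-3})\ge2c\,r_N
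\end{equation}
for some $c>0$. Here we used $h^{2s-3}=o(N^{-1/2})$.

On the other hand, $1-|\langle\psi^0,\psi^1\rangle|^2\le\|\eta\|_2^2/\|\psi^0+\eta\|_2^2\le C\varepsilon^2/N$. The trace distance between the two $N$-copy states is therefore
\begin{equation}
D=\left(1-|\langle\psi^0,\psi^1\rangle|^{2N}\right)^{1/2}\le C\varepsilon\le1/2
\end{equation}
for small $\varepsilon$. Free propagation is a known unitary map. Any experiment, at any planes and with any adaptive choices, is thus a measurement on these states. By Helstrom's bound \cite{Helstrom}, the two error probabilities of any test between them sum to at least $1-D\ge1/2$. Apply this to the test that selects the end point nearer to the estimate. For one of the two states, the estimate errs by at least $c\,r_N$ with probability at least $1/4$.

For the velocity at $(Y_t,t)$, repeat the construction with $\mu(k)=\partial_1(\chi_k/\psi^0)(Y_t,t)$. Then $W\ge ch^{-d-2}$. By Eq.~(\ref{dv}), the two velocities differ by at least a multiple of $h^{s-1}=N^{-(s-1)/(2s+d)}$. The rest of the argument is unchanged. $\square$

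\end{document}
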